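# No bad local minima in planar coverage control and quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lloyd descent, the coverage controller of Cortés, Martínez, Karatas and Bullo, converges to critical points of a nonconvex cost. We prove that on a convex polygon with a positive Lipschitz density, every local minimum of this cost is within a constant factor of the global minimum, uniformly in the number of agents. For analytic densities, the unmodified controller is therefore a constant-factor approximation algorithm from almost every initial condition. For the uniform density we also prove an explicit inequality valid at every critical point. It gives an asymptotic ratio independent of the polygon, and shows that every critical point of high cost has linearly many unstable directions.

## 1. Introduction

Let $Q\subset\mathbb R^d$, $d\ge2$, be a convex polytope with nonempty interior, and let $\phi:Q\to(0,\infty)$ be Lipschitz. For sites $P=(p_1,\dots,p_n)\in Q^n$ put
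$$D(x)=\min_i|x-p_i|,\qquad H(P)=\int_Q D^2\phi,\qquad \mathrm{OPT}_n=\min_{Q^n}H .$$
Let $\Omega$ be the set of $n$-tuples of distinct interior points of $Q$. For $P\in\Omega$, let $V_i\subset Q$ be the Voronoi cell of $p_i$, with $\phi$-mass $m_i$ and $\phi$-centroid $c_i$. The function $H$ is $C^2$ on $\Omega$, and $\partial H/\partial p_i=2m_i(p_i-c_i)$. Its critical points are the *centroidal Voronoi tessellations* (CVTs).

Cortés, Martínez, Karatas and Bullo [1] proposed the distributed control law
$$\dot p_i=c_i-p_i \tag{1}$$
and proved that it converges to the set of CVTs. This alone does not guarantee good coverage. The unit square cut into $n$ equal strips is a CVT with $H\ge1/12$, whereas $\mathrm{OPT}_n$ is of order $1/n$.

### Previous results

- **One dimension.** Log-concave densities have a unique CVT, which is therefore optimal (Fleischer, Trushkin, Kieffer; see [2]).
- **Global minimizers.** Their asymptotic cost is known by work of Fejes Tóth and Zador (see [2]). In the plane, $n\,\mathrm{OPT}_n\to\frac5{18\sqrt3}(\int\sqrt\phi)^2$. Gruber [3] proved that their sites are uniformly spaced. That argument relocates sites, which local minimality does not allow.
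- **Convergence.** Limit points of Lloyd's iteration are nondegenerate critical points [4]. For analytic densities the iterates converge [5]. These results do not compare the limit with $\mathrm{OPT}_n$.
- **Perturbative results.** The continuum limit of the gradient flow is understood near the hexagonal lattice [6] and the BCC lattice [7].
- **Modified algorithms.** Special random seeding gives an expected ratio $O(\log n)$ [8, 9]. Swap moves give a constant ratio for a related coverage cost [10].

To my knowledge, no bound uniform in $n$ was known for local minima of $H$, or for (1) itself, even for the uniform density on a square. The lack of such a guarantee is pointed out in [9].

### New results

Call a site $p_i$ of a CVT *stable* if the $d\times d$ block $\partial^2H/\partial p_i^2$ is positive semidefinite. Call the CVT *stable* if all its sites are. Every local minimizer of $H$ is a stable CVT.

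**Theorem 1.** If $d=2$, there is a constant $C=C(Q,\phi)$ such that, for every $n$, every stable CVT satisfies
$$H(P)\le C\cdot\mathrm{OPT}_n .$$
In every dimension, stable CVTs satisfy $H(P)\le Cn^{-\beta}$, where $C,\beta>0$ depend only on $Q$ and $\phi$.

**Theorem 2.** Let $\phi$ be real analytic near $Q$. From almost every initial condition, the flow (1) converges to a stable CVT. In the plane its limit therefore has cost at most $C(Q,\phi)\,\mathrm{OPT}_n$. The same holds for the relaxed Lloyd iteration $p_i\mapsto p_i+\gamma(c_i-p_i)$, for all but countably many $\gamma\in(0,1)$.

The *aspect ratio* of a planar convex body is $\varepsilon=\sqrt{\mu_2/\mu_1}$, where $\mu_1\ge\mu_2$ are the eigenvalues of the covariance matrix of its uniform distribution.

**Theorem 3.** Let $d=2$ and $\phi=1$. Every CVT of every convex polygon, stable or not, satisfies
$$H(P)\sum_{i=1}^n\varepsilon(V_i)^3\le\tfrac56|Q|^2. \tag{2}$$
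Moreover:

(a) There is $C(Q)$ such that, at every CVT with $H>C(Q)\,\mathrm{OPT}_n$, the Hessian of $H$ has at least $n/5$ negative eigenvalues.

(b) Any sequence $P_n$ of stable $n$-site CVTs of $Q$ satisfies $\limsup H(P_n)/\mathrm{OPT}_n\le400$.

The constant $400$ is not optimized. I do not know whether the constant-factor bound holds for $d\ge3$. Theorem 2 does not cover $\gamma=1$, although Theorem 1 applies to any local minimum found by that iteration.

**The idea.** A CVT carries a stress tensor that is divergence free up to lower-order terms. Averaged over a cell, its eigenvalue ratio is below $3$, and stability keeps the ratio uniformly below $3$. In the plane this produces a $K$-quasiconformal map with $K<3$, whose Jacobian $J$ satisfies $H\asymp\int J^{1/2}$ and $n\asymp\int J^{-1/2}$. The range $K<3$ is exactly the range in which Astala's area distortion theorem controls $\int J^{-1/2}$. An exact monotonicity formula justifies the passage from cells to a map. Inequality (2) has an independent, elementary proof.

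**Notation.** Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $Q$ and $\phi$, unless stated otherwise. We write $\nu$ for the outer unit normal and $\Delta=\operatorname{diam}Q$. We put $h_i=\max_{V_i}|x-p_i|$, and $h(x)=h_i$ on $V_i$.

## 2. Stable cells are round

If $p_i$ moves with velocity $v$, the face $V_i\cap V_j$ moves with normal velocity $(x-p_i)\cdot v/|p_i-p_j|$. Differentiating $\partial H/\partial p_i=2\int_{V_i}(p_i-x)\phi$ gives the standard Hessian formula (see [11]). The block $(i,j)$, $i\neq j$, vanishes unless the two cells share a face. Taking $p_i$ as origin, stability of $p_i$ means
$$\int_{\partial V_i\setminus\partial Q}\frac{(x\cdot v)^2}{2\,x\cdot\nu}\,\phi\le m_i|v|^2\qquad\text{for all }v. \tag{3}$$

We also use the following fact.

**Centroid bound.** *The distance from the $\phi$-centroid of a convex body $V\subset Q$ to a supporting hyperplane is $\gtrsim$ the width of $V$ in that direction.*

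Indeed, put the centroid at $0$, and let $x\cdot e$ range over $[-a,b]$ on $V$, with $b\ge a$. The copy of $V$ scaled by $1/4$ about a point with $x\cdot e=b$ lies in $\{x\cdot e\ge b/2\}$. Hence $b|V|\lesssim\int_V(x\cdot e)_+\phi=\int_V(x\cdot e)_-\phi\lesssim a|V|$.

**Lemma 4.** There is $\kappa=\kappa(Q,\phi)>0$ such that $B(p_i,\kappa h_i)\subset V_i$ for every stable site of a CVT.

*Proof.* Put $p_i=0$ and $V=V_i$. By the centroid bound, $V$ lies in a slab $|x\cdot e|\le w$ with $|e|=1$ and $w\lesssim\operatorname{dist}(0,\partial V)$. Changing the sign of $e$ if necessary, choose $z\in Q$ with $z\cdot e\ge c_0$, where $c_0$ is half the minimal width of $Q$. Consider
$$\xi(x)=(x\cdot e+w)\,|x|\,(z-x).$$
On $V$ we have $|\xi|\lesssim w|x|$ and $\operatorname{div}\xi\ge c_0|x|-Cw$. On $V\cap\partial Q$ we have $\xi\cdot\nu\le0$. By convexity $\int_V|x|\gtrsim h_i|V|$, so the divergence theorem gives
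$$h_i|V|\lesssim w|V|+w\int_{\partial V\setminus\partial Q}|x| .$$
By Cauchy–Schwarz and (3), the last integral is at most
$$\Big(\int_{\partial V\setminus\partial Q}\frac{|x|^2}{x\cdot\nu}\Big)^{1/2}\Big(\int_{\partial V}x\cdot\nu\Big)^{1/2}\lesssim|V|.$$
Thus $h_i\lesssim w$. ∎

In Sections 3 and 4, $P$ is a stable CVT. Lemma 4 gives
$$H\asymp\int_Qh^2,\qquad n\asymp\int_Qh^{-d},\qquad |p_i-p_j|\ge2\kappa h_i\quad(i\ne j). \tag{4}$$
If $y\in V_i$ and $j\ne i$, then $|p_i-p_j|\le2|y-p_j|$. Consequently
$$h(y)\lesssim h(x)+|x-y|\qquad(x,y\in Q). \tag{5}$$

## 3. A monotonicity formula

Define the scale-invariant energy
$$E(x,R)=R^{-d-2}\int_{B(x,R)\cap Q}h^2 .$$

**Proposition 5.** There is $\alpha=\alpha(Q,\phi)\in(0,1]$ such that
$$E(x,R')\lesssim(R/R')^\alpha E(x,R)\qquad\text{for }x\in Q,\quad R'\ge R\ge2h(x).$$

*Proof.* Every $x$ is within $h(x)$ of its site. It therefore suffices to take as centre a site, say $p_1=0$, and to treat all $R\ge h_1$. Put
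$$b(x)=R^2+|x|^2,\qquad a(x)=b(x)-D(x)^2\ge R^2 .$$
The function $a$ is affine on each cell. On $V_i$,
$$a=b_i+s,\qquad b_i=R^2+|p_i|^2,\qquad s=2p_i\cdot(x-p_i).$$
The centroid condition gives $\int_{V_i}s\phi=0$. On $V_i$ we have $|p_i|\le2|x|$ and, by (4), $|x|\lesssim|p_i|+R$. So $b\asymp b_i$ there.

*Step 1: $a\asymp b$.* Fix $x\in Q$ and walk from site to site, starting at $p_1$. Suppose the current site satisfies $|x-p_i|>2h_i/\kappa$. The segment from $p_i$ to $x$ leaves $V_i$ through the bisector of $p_i$ and some $p_j$. Move to $p_j$.

The step length $\ell=|p_i-p_j|$ satisfies $\ell\le2h_i\le\kappa|x-p_i|$. The cosine of the angle between the step and $x-p_i$ is at least $\ell/(2h_i)\ge\kappa$. Therefore
$$|x-p_j|\le|x-p_i|-\kappa\ell/2 .$$
The walk stops at a site $p_j$ with $|x-p_j|\le2h_j/\kappa$. If no step was taken, then $|x|\le2R/\kappa$. Otherwise the last step had length at least $2\kappa h_j\ge\kappa^2|x-p_j|$, so $(1+\kappa^3/2)D(x)\le|x|$. In both cases $a\asymp b$.

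*Step 2: an identity.* Suppose $R\le\Delta$. For a constant $\lambda>0$ let
$$G(\tau)=\tau^{-d/2}e^{-\lambda\sqrt\tau},\qquad k(\tau)=d\,G+2\tau G'=-\lambda\sqrt\tau\,G,$$
and put $F=G(a)-G(b)\ge0$. Since $x\cdot\nabla a=2(a-R^2)-s$ and $x\cdot\nabla b=2(b-R^2)$,
$$\operatorname{div}(xF)=k(a)-k(b)+2R^2\big(G'(b)-G'(a)\big)-sG'(a).$$
Direct differentiation gives $k'\ge\frac\lambda2\sqrt\tau\,|G'|$. Hence $k(b)-k(a)\ge\frac\lambda2\sqrt a\,F$. By Step 1 we can fix $\lambda=\lambda(Q,\phi)$ so that this is at least $F|x||\nabla\log\phi|$.

Since $x\cdot\nu\ge0$ on $\partial Q$, we have $\int_Q\operatorname{div}(xF\phi)\ge0$. It follows that
$$\int_Q sG'(a)\phi\le2R^2\int_Q\big(G'(b)-G'(a)\big)\phi. \tag{6}$$

On $(0,2\Delta^2]$ we have $G''\asymp\tau^{-d/2-2}$. The right side of (6) is thus $\lesssim R^2\int h^2b^{-d/2-2}$. By the centroid condition and Lemma 4, the left side equals
$$\sum_i\int_{V_i}s\big(G'(b_i+s)-G'(b_i)\big)\phi\ \gtrsim\ \sum_i|p_i|^2h_i^{d+2}b_i^{-d/2-2}.$$
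Adding $R^2\sum_ih_i^{d+2}b_i^{-d/2-2}$ to both sides, we obtain
$$U(R):=\int_Qh^2b^{-d/2-1}\ \lesssim\ R^2\int_Qh^2b^{-d/2-2}=-\frac{RU'(R)}{d+2}. \tag{7}$$
For $R>\Delta$, (7) is trivial because $b\le2R^2$. Hence $R^\alpha U(R)$ is nonincreasing on $[h_1,\infty)$ for some $\alpha\in(0,1]$.

*Step 3: $U(R)\asymp E(0,R)$.* Clearly $E(0,R)\lesssim U(R)$. For the converse, split the second integral in (7) at $|x|=LR$. The outer part contributes $O(L^{-2})U(R)$, which is absorbed if $L$ is a large constant. Thus
$$U(LR)\le U(R)\lesssim E(0,LR).$$
This settles radii at least $Lh_1$. For $h_1\le R\le Lh_1$, (5) gives $U(R)\le U(h_1)\lesssim E(0,Lh_1)\lesssim1\lesssim E(0,R)$. ∎

**Corollary 6.** For all $x,y\in Q$:

(i) $h(x)^\alpha\gtrsim H$.

(ii) For every $\eta>0$, $h(y)\le\eta|x-y|+C_\eta h(x)$, with $C_\eta=C(Q,\phi,\eta)$.

(iii) $E(x,R)\gtrsim HR^{-\alpha}$ for $0<R\le\Delta$.

*Proof.* We have $E(x,2h(x))\lesssim1$ by (5), and $E(x,2\Delta)\asymp H$. Proposition 5 gives (i).

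For (ii), by (5) the cell of $y$ lies in $B(x,R)$ for $R=C(h(x)+|x-y|)$. Hence $(h(y)/R)^{d+2}\lesssim E(x,R)\lesssim(h(x)/R)^\alpha$. Now apply Young's inequality.

For $R\ge2h(x)$, (iii) follows from Proposition 5 with $R'=2\Delta$. For $R<2h(x)$, (ii) gives $h\gtrsim h(x)$ on $B(x,R)\cap Q$. Then $E(x,R)\gtrsim(h(x)/R)^2\gtrsim(h(x)/R)^\alpha$, and (i) applies. ∎

By (4) and (i), $n\lesssim H^{-d/\alpha}$. This proves the second assertion of Theorem 1, with $\beta=\alpha/d$.

## 4. The constant-factor bound in the plane

Now $d=2$. We use two results on quasiconformal maps.

**(A) Area distortion** (Astala [12]; see [13, Ch. 13]). Let $B$ be a disc and $f$ a $K$-quasiconformal embedding of $2B$. For measurable $Z\subset B$,
$$|f(Z)|/|f(B)|\ge c_K(|Z|/|B|)^K.$$
This local form follows from the version for maps of the whole plane by Stoïlow factorization and Koebe distortion.

**(B) The inhomogeneous Beltrami equation** ([13, Ch. 5]). Let $\mu$ and $\omega$ be bounded and supported in a disc of radius $R$, with $|\mu|\le1/2$. Then $g_{\bar z}-\mu g_z=\omega$ has a solution $g\in W^{1,p}_{\rm loc}$, for some $p>2$, with $\|g\|_\infty\le CR\|\omega\|_\infty$. The constant $C$ is absolute.

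### The stress tensor

Define a positive semidefinite matrix field on $Q$ by
$$S=D^2\phi\,\mathrm{Id}+2\sum_i\int_{V_i}\int_0^1(x-p_i)\otimes(x-p_i)\,\delta_{p_i+t(x-p_i)}\,dt\,\phi(x)\,dx .$$
The measure in the second term is absolutely continuous, so $S\in L^1$. Let $\xi$ be a $C^1$ vector field tangent to $\partial Q$. The centroid condition gives
$$\begin{aligned}\int_QS:\nabla\xi&=\int_QD^2\phi\operatorname{div}\xi+2\sum_i\int_{V_i}(x-p_i)\cdot\big(\xi(x)-\xi(p_i)\big)\phi\\&=\int_Q\phi\operatorname{div}(D^2\xi)=-\int_QD^2\,\nabla\phi\cdot\xi .\end{aligned} \tag{8}$$
Thus $|\operatorname{div}S|\lesssim h^2$. Moreover,
$$\int_{V_i}S=(\operatorname{tr}M_i)\,\mathrm{Id}+2M_i,\qquad M_i=\int_{V_i}(x-p_i)\otimes(x-p_i)\,\phi .$$
By Lemma 4, the eigenvalues $\lambda_1\ge\lambda_2$ of $M_i$ are both $\asymp h_i^4$. The eigenvalue ratio of $\int_{V_i}S$ is therefore
$$\frac{3\lambda_1+\lambda_2}{\lambda_1+3\lambda_2}\le K_0<3,\qquad K_0=K_0(Q,\phi). \tag{9}$$
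Fix $K\in(K_0,3)$, and then fix $q$ with
$$1<q<\min\Big\{\frac2{K-1},\frac2{2-\alpha}\Big\}.$$

Call a disc $B$ *admissible* if either $8B\subset Q$, or $B$ is centred on $\partial Q$ and $8B\cap Q$ is a half-disc.

**Proposition 7.** There is $R_0=R_0(Q,\phi)>0$ such that every admissible disc $B$ of radius $R\le R_0$ satisfies
$$\operatorname{avg}_{B\cap Q}h^{-2q}\lesssim\big(\operatorname{avg}_{B\cap Q}h^2\big)^{-q}.$$

*Proof.* Let $\delta=\delta(Q,\phi)$ be a small constant, fixed in Step 1. If $h>\delta^2R$ somewhere on $8B\cap Q$, then Corollary 6(ii) gives $h\gtrsim R$ throughout that set. By (5), all values of $h$ there are then comparable, and we are done. So assume $h\le\delta^2R$ on $8B\cap Q$.

In the half-disc case, extend $h$, the cells and the tensor $S$ by reflection. The sum of a test field and its mirror image is tangent to the mirror. Hence (8) gives $|\operatorname{div}S|\lesssim h^2$ in all of $8B$. Proposition 5, for balls in $8B$, and Corollary 6(ii) remain valid for the extension.

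Let $A=\operatorname{cof}S$. The $\mathbb R^2$-valued one-form $\theta_0=A\,dx$ satisfies $|d\theta_0|\lesssim h^2$.

*Step 1: averaging at the local scale.* Until $\delta$ is fixed, implied constants do not depend on it. Put
$$\rho(x)=\sup_{y\in8B}\big(h(y)/\delta-\delta|x-y|\big).$$
This function is $\delta$-Lipschitz, and $h/\delta\le\rho\le\delta R$. Corollary 6(ii) with $\eta=\delta^2$ gives $\rho\le C(\delta)h$.

Let $\psi$ be a smooth probability density, positive exactly on the open unit disc. The maps $\Phi_v(x)=x+\rho(x)v$, $|v|<1$, are bi-Lipschitz. On $2B$ define
$$\theta=\int\Phi_v^*\theta_0\,\psi(v)\,dv=\tilde A\,dx,\qquad \tilde A(x)=\int A(\Phi_v(x))\,(\mathrm{Id}+v\otimes\nabla\rho)\,\psi(v)\,dv .$$
Write $w(x)=\rho^{-2}\int_{B(x,2\rho)}h^2$, where $\rho=\rho(x)$. Bi-Lipschitz pullback commutes with $d$, so $|d\theta|\lesssim w$.

Every cell meeting $B(x,2\rho)$ has $h_i\le2\delta\rho$. Thus the kernel $\rho^{-2}\psi((\cdot-x)/\rho)$ oscillates by $O(\delta\rho^{-2})$ on each cell, and the cells meeting its support lie in $B(x,2\rho)$. Since $\int_{V_i}|A|\lesssim h_i^4$, we obtain
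$$\tilde A(x)=A_0(x)+O(\delta w(x)),\qquad A_0(x)=\sum_i\rho^{-2}\psi\Big(\frac{p_i-x}\rho\Big)\int_{V_i}A .$$
Positive definite matrices with eigenvalue ratio at most $K_0$ form a convex cone. By (9), $A_0(x)$ lies in this cone. For $\delta$ small we have $\rho/4\ge2h(x)$, so Proposition 5 gives
$$w\gtrsim\operatorname{tr}A_0\gtrsim\rho^{-2}\int_{B(x,\rho/4)}h^2\gtrsim w .$$
Hence $\tilde A=A_0(\mathrm{Id}+O(\delta))$.

In complex notation write $\theta=u\,dz+u_*\,d\bar z$. We can now fix $\delta$ so that, almost everywhere,
$$|u_*|\le k|u|,\qquad|\arg u|\le\pi/6,\qquad\text{where }k=\frac{K-1}{K+1}<\frac12 .$$
With $\delta$ fixed we have $\rho\asymp h$, and so $|u|\asymp w\asymp h^2$.

*Step 2: an integrating factor.* Write $d\theta=j\,d\bar z\wedge dz$, so that $|j|\lesssim|u|$. Use (B) to solve
$$g_{\bar z}-(u_*/u)\,g_z=-j/u\quad\text{on }2B,\qquad\|g\|_\infty\lesssim R .$$
Then $d(e^g\theta)=0$, so $e^g\theta=df$ for a Lipschitz map $f:2B\to\mathbb C$.

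Choose $R_0$ so that $|g|\le\pi/6$. Then $|\arg f_z|\le\pi/3$, and
$$\operatorname{Re}f_z-|f_{\bar z}|\ge(\tfrac12-k)|f_z|\gtrsim\min_ih_i^2>0 .$$
Thus $f$ is strictly monotone on the convex set $2B$, hence injective. It is $K$-quasiconformal, and its Jacobian is $\asymp h^4$.

*Step 3: area distortion.* Let $Z_t=\{x\in B:h^4\le t\operatorname{avg}_Bh^4\}$. By (A), $(|Z_t|/|B|)^K\lesssim t|Z_t|/|B|$. Hence $|Z_t|/|B|\lesssim t^{1/(K-1)}$. Since $q/2<1/(K-1)$, integrating this distribution bound gives
$$\operatorname{avg}_Bh^{-2q}\lesssim(\operatorname{avg}_Bh^4)^{-q/2}\le(\operatorname{avg}_Bh^2)^{-q}.\qquad∎$$

**Proof of Theorem 1.** Cover $Q$, minus its vertices, by admissible discs whose radii are dyadic, at most $R_0$, and comparable to the distance from the nearest vertex. Points close to an edge are covered by discs centred on that edge. This requires $O(1)$ discs of each radius. Proposition 7 and Corollary 6(iii) give
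$$\int_Qh^{-2q}\lesssim\sum_{R\le R_0\text{ dyadic}}R^2\big(HR^{2-\alpha}\big)^{-q}\lesssim H^{-q}, \tag{10}$$
because $q(2-\alpha)<2$. By (4) and Hölder's inequality, $n\lesssim1/H$.

Finally, $n$ discs of radius $(|Q|/2\pi n)^{1/2}$ cover at most half of $Q$. Hence $\mathrm{OPT}_n\gtrsim1/n$. ∎

## 5. An explicit inequality for all critical points

In this section $d=2$ and $\phi=1$. We attach a number $I$ to each weighted convex polygon. We show that $I$ is superadditive on a CVT, and then bound it below on each cell.

The construction is a polygonal analogue of writing Burkholder's function, on symmetric matrices, as a superposition of Šverák's truncated determinants [14]. See Guerra [15] for quasiconvexity in that continuous setting. No result from those papers is used.

### 5.1 Weighted polygons

A *weight* on a convex polygon $V$ is a continuous function $\rho\ge0$ on $\partial V$, with positive integral on each edge, such that the vector integral $\oint\rho\,dx$ vanishes. The curve $Y=\int\rho\,dx$ then bounds a convex polygon $W$, defined up to translation, with the same edge normals as $V$. Adding weights corresponds to Minkowski addition.

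The mixed area is $\langle W,V\rangle=\frac12\oint\rho\,x\cdot\nu$. If $V$ has its centroid at $0$, every nonzero positive semidefinite quadratic form $\rho$ is a weight, and the divergence theorem gives
$$\langle W,V\rangle=2\int_V\rho. \tag{11}$$

Let $W_t=\{y:y+tV\subset W\}$, and let $r$ be the largest $t$ with $W_t\ne\emptyset$. The signed area enclosed by the curve $Y-tx$ is
$$A(t)=|W|-2t\langle W,V\rangle+t^2|V|.$$
For small $t$ this equals $|W_t|$. Define
$$I(V,\rho)=\int_0^\infty\big(A(t)-|W_t|\big)\frac{dt}{t^4}.$$

For $t<r$, each edge of $W_t$ moves inward at speed $\max_Vx\cdot\nu$. Hence $\frac d{dt}|W_t|=-2\langle W_t,V\rangle$. Also $|W_r|=0$. With the convention $\langle\emptyset,V\rangle=0$, put
$$\Gamma_\rho(t)=\langle W,V\rangle-t|V|-\langle W_t,V\rangle .$$
Integration by parts gives $I=-\frac23\int_0^\infty\Gamma_\rho\,t^{-3}dt$. For $0<\tau\le r$, use $\Gamma_\rho(t)\le\langle W,V\rangle-t|V|$ on $t>\tau$ to obtain
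$$3\tau^2I(V,\rho)\ge\Lambda(\rho,\tau):=2\tau|V|-\langle W,V\rangle-2\int_0^1\Gamma_\rho(\tau u)\frac{du}{u^3}. \tag{12}$$
Equality holds at $\tau=r$.

On $[0,r]$ we have $W_t+tV\subset W$, so $\Gamma_\rho\ge0$. Therefore
$$r\le\frac{\langle W,V\rangle}{|V|},\qquad I\le\frac{2r|V|-\langle W,V\rangle}{3r^2}\le\frac{|V|^2}{3\langle W,V\rangle}. \tag{13}$$

Finally, $W_t+W'_{t'}\subset(W+W')_{t+t'}$, and mixed area is monotone and Minkowski linear. It follows that $\Gamma_\rho$ is convex on $[0,r]$, and that for $\tau\le r$ and $\tau'\le r'$,
$$\Lambda(\rho+\rho',\tau+\tau')\ge\Lambda(\rho,\tau)+\Lambda(\rho',\tau'). \tag{14}$$

### 5.2 Superadditivity

**Lemma 8.** Every CVT satisfies $\displaystyle\sum_iI(V_i,D^2)\le I(Q,D^2)\le\frac{|Q|^2}{6H}$.

*Proof.* The centroid condition says that $\oint_{\partial V_i}D^2dx=0$. So there is a single map $Y$ on the union of all cell boundaries with $dY=D^2dx$. Let $W^i$ and $W^Q$ be the polygons bounded by $Y(\partial V_i)$ and $Y(\partial Q)$.

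Interior edges cancel in the formula for signed area, so $\sum_iA_i(t)=A_Q(t)$. Comparing coefficients of $t$ and using (11) gives $\langle W^Q,Q\rangle=2H$. The second inequality now follows from (13). For the first, it suffices to prove
$$W^Q_t\subset\bigcup_iW^i_t .$$

On an edge $V_i\cap V_j$, the quantity $Y\cdot(p_j-p_i)$ is constant, since $dY$ is parallel to the edge. Around an interior vertex these constants sum to zero, as one sees by evaluating them all at that vertex. Since $Q$ is simply connected, there are numbers $\chi_i$ with
$$\chi_j-\chi_i=Y\cdot(p_j-p_i)\quad\text{on each edge }V_i\cap V_j .$$

Given $y\in W^Q_t$, choose $i$ minimizing $\chi_i-\frac t2|p_i|^2-y\cdot p_i$. On $V_i\cap V_j$ we have $x\cdot(p_j-p_i)=\frac12(|p_j|^2-|p_i|^2)$. Minimality therefore gives
$$(y+tx)\cdot\nu\le Y(x)\cdot\nu$$
on every interior edge of $V_i$. The same holds on edges in $\partial Q$, because $y+tQ\subset W^Q$. These inequalities say exactly that $y+tV_i\subset W^i$. ∎

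### 5.3 A single cell

In this subsection $V$ is any convex polygon with centroid $0$.

**Lemma 9.** $I(V,x_1^2)\ge0$.

*Proof.* Write $x$ for $x_1$, and let $[-a,b]$ be its range on $V$. Let $w(x)$ be the length of the vertical section of $V$ at $x$. We may take the first coordinate of $Y$ to be $x^3/3$. Let $\omega(x)$ be the length of the section of $W$ at $x^3/3$.

By the definition of $Y$, $\omega'=x^2w'$, and $\omega=x^2w$ at both endpoints. Thus $\zeta=\omega-x^2w$ vanishes at both endpoints and satisfies $\zeta'=-2xw$. In particular $\zeta\ge0$.

Put $X(x)=x^3/3-tx$. With all $x$-integrals restricted to $[-a,b]$,
$$A(t)=\int(\omega-tw)X'\,dx .$$
The function $X$ is an increasing bijection from $\{x^2>3t\}$ to $\mathbb R\setminus\{0\}$, and it preserves signs on that set. The abscissae of points of $W_t$ lie in $[X(-a),X(b)]$. So each nonzero abscissa equals $X(x)$ for some $x\in[-a,b]$ with $x^2>3t$.

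The section of $W_t$ at $X(x)$, plus $t$ times the section of $V$ at $x$, lies in the section of $W$ at $x^3/3$. Since also $\omega-tw\ge0$ for $x^2>3t$, we get $|W_t|\le\int_{x^2>3t}(\omega-tw)X'dx$. Consequently
$$A(t)-|W_t|\ge\int_{x^2<3t}\big(\zeta+(x^2-t)w\big)X'\,dx=\int_{x^2<3t}\big(t^2-4tx^2+\tfrac53x^4\big)w\,dx .$$
Here we integrated $\zeta X'$ by parts. At each endpoint either $\zeta$ or $X$ vanishes.

Now
$$\int_T^\infty\big(t^2-4tx^2+\tfrac53x^4\big)\frac{dt}{t^4}=\frac1T-\frac{2x^2}{T^2}+\frac{5x^4}{9T^3},$$
which is zero at $T=x^2/3$. For small $\delta>0$, the integrand defining $I$ vanishes on $(0,\delta)$. Fubini's theorem then gives
$$I\ge\sqrt{3/\delta}\int_{-1}^1(1-6u^2+5u^4)\,w(\sqrt{3\delta}\,u)\,du .$$
The function $w$ is concave and piecewise linear. So near $0$ it equals $w_0+w_1x-w_2|x|$ with $w_2\ge0$. The integrals of $1-6u^2+5u^4$ against $1$, $u$ and $|u|$ are $0$, $0$ and $-1/3$. Hence $I\ge w_2\ge0$. ∎

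Choose principal axes for the covariance of $V$, and put $N=x_1^2/\mu_1+x_2^2/\mu_2$. By Kannan, Lovász and Simonovits [16, Thm. 4.1], a centred planar convex body with identity covariance lies between the centred discs of radii $\sqrt2$ and $\sqrt8$. Thus
$$2\le N\le8\ \text{ on }\partial V,\qquad|V|\ge2\pi\sqrt{\mu_1\mu_2}. \tag{15}$$

**Lemma 10.** For the weight $N$ we have $r\ge\frac52$ and $\Lambda(N,\frac52)\ge\frac58|V|$.

*Proof.* The statement is invariant under linear maps, so assume $\mu_1=\mu_2=1$. By (15), $\rho'=|x|^2-2$ is a weight. Let $W'$ be its polygon, translated to have centroid $0$. Then $W=W'+2V$. The divergence theorem gives
$$\oint\rho'\,x\otimes\nu=2|V|\,\mathrm{Id},\qquad\oint\rho'\nu=0 .$$

Fix a unit vector $u$. Let $b_V$ and $b_{W'}$ be the widths in the direction perpendicular to $u$. Let $\ell$ be the length of a longest chord of $V$ parallel to $u$. There are parallel supporting lines at the ends of this chord. So there are a vector $v$ and a number $c$ with $u\cdot v=1$ and $|x\cdot v-c|\le\ell/2$ on $V$. Then
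$$\ell\,b_V\le2|V|=\oint\rho'\,(x\cdot v-c)(\nu\cdot u)\le\frac\ell2\oint\rho'|\nu\cdot u|=\ell\,b_{W'} .$$
Since $u$ was arbitrary, $V-V\subset W'-W'$.

Every centred planar convex body $Z$ satisfies $-Z\subset2Z$ (Minkowski). Hence
$$\tfrac32V\subset V-V\subset W'-W'\subset3W' .$$
This gives $r\ge5/2$.

By (11), $\langle W,V\rangle=4|V|$. The convex function $\Gamma_N$ vanishes on $[0,2]$, and $\Gamma_N(5/2)\le\frac32|V|$. Therefore $\Gamma_N(t)\le3(t-2)|V|$ on $[2,5/2]$. By the definition in (12),
$$\frac{\Lambda(N,5/2)}{|V|}\ge5-4-6\Big(\frac52\Big)^2\int_2^{5/2}\frac{t-2}{t^3}\,dt=\frac58.\qquad∎$$

**Lemma 11.** $I(V,|x|^2)\ge\varepsilon(V)^3/5$.

*Proof.* Decompose
$$|x|^2=\mu_2N+(1-\mu_2/\mu_1)\,x_1^2,$$
omitting the second weight if it is zero. Let $r_1$ be the value of $r$ for the second weight. By (11) and (13), $r_1\le2(\mu_1-\mu_2)$. By Lemma 9 and the equality case of (12), the second weight has $\Lambda\ge0$ at $r_1$.

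Put $\tau=\frac52\mu_2+r_1\le\frac52\mu_1$. The function $\Lambda$ is jointly homogeneous of degree one. So (14) and Lemma 10 give $\Lambda(|x|^2,\tau)\ge\frac58\mu_2|V|$. By (12) and (15),
$$I\ge\frac{\mu_2|V|}{30\mu_1^2}\ge\frac\pi{15}\varepsilon^3\ge\frac{\varepsilon^3}5.\qquad∎$$

### 5.4 Proof of Theorem 3

Lemmas 8 and 11 give (2).

**(a)** The adjacency graph of the cells is planar. By the four colour theorem, at least a quarter of the unstable sites can be chosen pairwise nonadjacent. The Hessian is block diagonal on these sites, with a negative direction in each block.

Suppose the Hessian has fewer than $n/5$ negative eigenvalues. Then at least $n/5$ sites are stable. Their cells have $\varepsilon\gtrsim1$ by Lemma 4. So (2) gives $H\lesssim1/n\lesssim\mathrm{OPT}_n$.

**(b)** Consider a stable site whose cell $V$ has no edge in $\partial Q$. Use principal axes centred at the site. Let $\mathbb E$ denote expectation for the probability measure $x\cdot\nu\,ds/(2|V|)$ on $\partial V$, and put $\tilde\nu=\nu/(x\cdot\nu)$. The divergence theorem gives
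$$\mathbb E[x_1\tilde\nu_1]=\tfrac12,\qquad\mathbb E[x_1^2x_2\tilde\nu_2]=\tfrac12\mu_1,\qquad\mathbb EN=4 .$$
By (15), $N^2\le10N-16$ on $\partial V$. Hence $\mathbb EN^2\le24$, and so $\mathbb E[x_1^2x_2^2]\le6\mu_1\mu_2$. Now (3) and Cauchy–Schwarz give
$$1\ge\mathbb E[x_1^2\tilde\nu_1^2]+\mathbb E[x_1^2\tilde\nu_2^2]\ge\frac14+\frac{\mu_1}{24\mu_2}.$$
Thus $\varepsilon(V)^2\ge1/18$.

It remains to count the boundary cells of a stable CVT. By Theorem 1, $H\asymp1/n$. Since $h_i^4\lesssim H$, all boundary cells lie within $O(n^{-1/4})$ of $\partial Q$. Their number is comparable to the integral of $h^{-2}$ over their union. By (10) and Hölder's inequality, this is $O(n^{1-(1-1/q)/4})=o(n)$.

Inequality (2) therefore yields
$$\limsup nH(P_n)\le\tfrac56\,18^{3/2}|Q|^2<64|Q|^2 .$$
Fejes Tóth's limit is $\frac5{18\sqrt3}|Q|^2>0.16\,|Q|^2$. Dividing gives the bound $400$. ∎

## 6. The dynamics: proof of Theorem 2

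In this section constants may also depend on $n$ and $\gamma$. For the iteration, times are integers.

**Step 1: trajectories stay in a compact subset of $\Omega$.** Let $\ell_{ij}=|p_i-p_j|$. The bisector separates $V_i$ from $V_j$, so the centroid bound gives
$$(c_i-c_j)\cdot(p_i-p_j)/\ell_{ij}\ge c(m_i+m_j).$$
For the flow and the iteration respectively, it follows that
$$\dot\ell_{ij}\ge c(m_i+m_j)-\ell_{ij},\qquad\ell_{ij}(t+1)\ge(1-\gamma)\ell_{ij}(t)+\gamma c(m_i+m_j).$$
Also, $p_i(t)$ is a convex combination of points of $Q$, with positive weight on $p_i(0)$. So trajectories exist in $\Omega$ for all time. For $t\ge1$, $s\in[t-1,t]$, and any set $J$ of at least two indices, the inequalities above give
$$\ell_{ij}(s)\lesssim\ell_{ij}(t),\qquad\sum_{i,j\in J}\ell_{ij}(t)\gtrsim\min_{s\in[t-1,t]}\sum_{i\in J}m_i(s). \tag{16}$$

We show by induction on $k\le n$ that there is $\delta_k\in(0,1]$ such that, at every time, some $k$ sites are pairwise at least $\delta_k$ apart. The case $k=1$ is trivial, as are the times $t\le1$.

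Suppose the claim holds for some $k<n$, and that at a time $t\ge1$ no $k+1$ sites are $\delta$-separated. The sites then split into at most $k$ groups of diameter at most $2\delta$. By (16), these groups have diameter $O(\delta)$ throughout $[t-1,t]$.

If $\delta$ is small compared with $\delta_k$, then at each such time every group contains exactly one of the $k$ separated sites. So distinct groups stay at least $\delta_k/2$ apart, and the cells of each group have total mass $\gtrsim\delta_k^d$. Some group has at least two sites, so (16) gives $\delta\gtrsim\delta_k^d$. This completes the induction.

The case $k=n$ bounds all the $\ell_{ij}$, and hence all the masses, from below. By the centroid bound, the centroids stay away from $\partial Q$, and therefore so do the sites.

**Step 2: convergence.** Along the flow,
$$-\dot H=2\sum_im_i|\dot p_i|^2\ge c\,|\nabla H|\,|\dot P|,$$
where $c>0$ depends on the trajectory. For the iteration $P\mapsto P^+$, keeping the old partition gives
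$$H(P)-H(P^+)\ge\gamma(2-\gamma)\sum_im_i|c_i-p_i|^2\ge c\,|\nabla H(P)|\,|P^+-P| .$$
In both cases the speed is comparable to $|\nabla H|$.

For $\phi$ analytic near $Q$, Portales, Cazelles and Pauwels [5] prove that $H$ is definable in an o-minimal structure. It therefore satisfies the Kurdyka–Łojasiewicz inequality [17]. Under that inequality, a precompact trajectory satisfying these descent conditions converges to a single point [17, 18; see also 5, §3]. Since the speed is comparable to $|\nabla H|$, the limit is a CVT.

**Step 3: almost no trajectory converges to an unstable CVT.** We follow the centre-stable manifold argument of [19]. Let $T$ be the time-one map of the flow, or the iteration map. It is $C^1$ on $\Omega$. Let $L(P)$ be the derivative of $P\mapsto(c_i-p_i)_i$.

At a CVT, $L=-(2M)^{-1}\nabla^2H$, where $M$ is the diagonal matrix of masses. Keeping the partition fixed shows that $H(P+v)\le H(P)+\sum_im_i|v_i|^2$. So $L$ has real spectrum contained in $[-1,\infty)$. The derivative $DT$ equals $e^L$ or $\mathrm{Id}+\gamma L$, and is therefore invertible.

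If the CVT is not stable, $DT$ has an eigenvalue greater than $1$. By the centre-stable manifold theorem [20, Thm. III.7], the CVT then has a neighbourhood such that the points whose forward orbits stay in it lie in a submanifold of positive codimension. Countably many such neighbourhoods cover all unstable CVTs. It remains to show that preimages of null sets under $T$ are null.

This holds whenever $\det DT\ne0$ almost everywhere, which is automatic for the flow. For the iteration, $\det(\mathrm{Id}+\gamma L(P))$ is a nonzero polynomial in $\gamma$ of degree at most $dn$. So each $P$ belongs to at most $dn$ of the sets
$$Z_\gamma=\{P:\det(\mathrm{Id}+\gamma L(P))=0\}.$$
Since $\Omega$ has finite measure, only countably many $Z_\gamma$ have positive measure.

Thus, for the flow and for all remaining $\gamma$, almost every trajectory converges to a stable CVT. Theorem 1 bounds its cost. ∎
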